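\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\oD}{\overline{\mathcal D}}
\newcommand{\oP}{\overline{\mathcal P}}
\newcommand{\bT}{\mathbf T}
\newcommand{\bB}{\widetilde{\mathbf B}_n}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Ess}{\operatorname{Ess}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title{Affine permutations and Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
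We determine the graded socle of the cokernel of every inclusion of Verma modules in a regular integral block of negative level for affine $\mathfrak{sl}_n$, $n\geq 3$. This extends a theorem of Ko, Mazorchuk and Mr{\dj}en for $\mathfrak{sl}_n$. In contrast to the finite case, only an explicit part of the essential set contributes to the socle. We deduce the first extensions from non-antidominant simple modules to Verma modules. For an arbitrary Coxeter group, we compute the small-cell multiplicities in the intersection of two Verma modules by a max-plus recurrence, which gives partial information on socles in all types.
\end{abstract}

\maketitle

\section{Introduction, motivation and results}\label{s1}

\subsection{Setup}

Fix $n\geq 3$. Let $W$ be the affine symmetric group. It consists of the bijections $w\colon\Z\to\Z$ with $w(k+n)=w(k)+n$ and $\sum_{k=1}^n(w(k)-k)=0$. We write $w=[w(1),\dots,w(n)]$. The simple reflections $s_i$ are indexed by integers modulo $n$, and $\leq$ is the Bruhat order. For $i,j\in\Z$, put
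\[
h_w(i,j):=\big|\,\Z_{\leq i}\;\triangle\;w(\Z_{\leq j})\,\big|,
\]
where $\triangle$ is the symmetric difference. Pairs $(i,j)$ are always taken modulo $\Z(n,n)$. Changing $i$ or $j$ by one changes $h_w$ by $\pm1$. The \emph{essential set} $\Ess(w)$ is the set of local minima of $h_w$, that is, of the pairs with
\[
w^{-1}(i)\leq j<w^{-1}(i+1)\qquad\text{and}\qquad w(j)\leq i<w(j+1).
\]
This is Fulton's notion \cite{Fu}, with ascents in place of descents. We define the \emph{reduced essential set} by
\[
\Ess^\circ(w):=\{(i,j)\in\Ess(w)\,:\,h_w(i\pm n,j)>h_w(i,j)-n+2\text{ for both signs}\}.
\]

Let $\mathfrak g=\widehat{\mathfrak{sl}}_n$ be the affine Kac--Moody algebra. Fix an integral weight $\lambda$ such that $\lambda+\rho$ is negative on all simple coroots, for instance $\lambda=-2\rho$. Let $M_w$ be the Verma module with highest weight $w(\lambda+\rho)-\rho$, and let $L_w$ be its simple top. These modules have finite length. The module $M_w$ embeds into $M_y$ exactly when $w\leq y$, and then uniquely up to a scalar. The block has no dominant Verma module. Its role is played by
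\[
M_\infty:=\bigcup_{y\in W}M_y .
\]
We regard $\infty$ as larger than every element of $W$, and put $h_\infty=\infty$. We use the graded version of the block recalled in Subsection~\ref{s2.1}, normalized so that $M_w$ has socle $L_e$ and top $L_w\sh{\ell(w)}$.

The \emph{small cell} $\cC$ of a Coxeter group is the set of non-identity elements with a unique reduced expression. In our case it consists of the pairwise distinct elements $x_{i,j}:=s_is_{i\pm1}\cdots s_j$, where the index moves monotonically from $i$ to $j$. We put $L(i,j,d):=L_{x_{i,j}}\sh d$.

\subsection{Motivation}

Ko, Mazorchuk and Mr{\dj}en \cite[Theorem~1]{KMM1} described the socle of the quotient of the dominant Verma module for $\mathfrak{sl}_n$ by a Verma submodule. The socle is simple exactly for bigrassmannian permutations, and in general it has one summand for each point of the essential set. In \cite{KMM2} they obtained bounds and many exact answers for the other finite Weyl groups, and related the problem to intersections of Verma modules.

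For infinite Coxeter groups, the socles of the Verma modules themselves and the maps between them are determined in \cite{ARV}. Multiplicities attached to the small cell of an affine Weyl group are studied in \cite{BKK,KS}. We know of no earlier description of the socles of cokernels in affine type of rank at least three.

The direct analogue of the finite answer is false. The essential set can be arbitrarily large while the socle is simple. The cause is a family of extensions between subquotients whose indices wind differently around the Dynkin diagram, see Proposition~\ref{key}.

\subsection{The main results}

Let $\bT$ be the set of triples $p=(i,j,d)$, modulo $\Z(n,n,0)$, for which
\[
a:=\tfrac12(d-1+j-i)\qquad\text{and}\qquad b:=\tfrac12(d-1+i-j)
\]
are non-negative integers. Define $m_p\in W$ by
\[
\big(m_p(j+1),\dots,m_p(j+n)\big)=\big(i+n+an,\ i+n-1,\ i+n-2,\ \dots,\ i+2,\ i+1-bn\big),
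\]
and put $\bB:=\{m_p:p\in\bT\}$.

\begin{theorem}\label{thm1}
Let $w\in W$ and $y\in W\cup\{\infty\}$ satisfy $w\leq y$.
\begin{enumerate}[$($i$)$]
\item\label{t1} The module $M_\infty/M_w$ has simple socle if and only if $w\in\bB$.
\item\label{t2} We have $\soc(M_\infty/M_{m_p})\cong L(p)$. This gives a bijection between $\bB$ and the graded simple subquotients of $M_\infty$ indexed by $\cC$. Each of these has multiplicity one.
\item\label{t3} For $p\in\bT$, the module $L(p)$ is a subquotient of $M_y/M_w$ if and only if $w\leq m_p$ and $y\not\leq m_p$.
\item\label{t4} The socle of $M_y/M_w$ is the sum of those $L(p)$ for which $m_p$ is minimal in $\{m\in\bB:m\geq w\}$ and $y\not\leq m_p$. Explicitly,
\begin{equation}\label{formula}
\soc(M_y/M_w)\cong\bigoplus_{\substack{(i,j)\in\Ess^\circ(w)\\ h_y(i,j)>h_w(i,j)}}L_{x_{i,j}}\sh{h_w(i,j)+1}.
\end{equation}
\end{enumerate}
\end{theorem}

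The description of socles in \cite{KMM1} is the case where $y$ is the longest element of $S_n\subset W$, see Subsection~\ref{s4.1}.

\begin{corollary}\label{cor2}
For $x,w\in W$ with $x\neq e$, we have
\[
\dim\Ext^1_{\cO}(L_x,M_w)=
\begin{cases}1,&x=x_{i,j}\text{ with }(i,j)\in\Ess^\circ(w);\\0,&\text{otherwise.}\end{cases}
\]
\end{corollary}

Both statements are proved in Section~\ref{s2}.

\subsection{Additional results}

Section~\ref{s3} concerns arbitrary Coxeter groups. Theorem~\ref{thm3} computes the graded multiplicity of each $L_x$, $x\in\cC$, in the intersection of two Verma modules. This bounds the socle of $M_\infty/M_w$ in every type. If the Coxeter graph is a simply laced tree, as in affine types $D$ and $E$, it also decides which simple modules occur in the socle. In Section~\ref{s4} we show that the relation between the Bruhat order and intersections of Verma modules proposed in \cite{KMM2} does not extend to $\widehat{\mathfrak{sl}}_3$, and we give a replacement for affine type $A$.

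\section{Proofs of the main results}\label{s2}

\subsection{Categorical tools}\label{s2.1}

In this subsection and the next, $(W,S)$ is any irreducible Coxeter system of finite rank. Consider Soergel bimodules for the complexified reflection faithful representation of \cite{So}. In affine type $A$ this is the Cartan subalgebra of $\mathfrak g$. Write $R$ for the unit object, $B_x$ for the indecomposables and $(1)$ for the grading shift. Let $\cD$ be the bounded homotopy category of Soergel bimodules, with the tensor product written as juxtaposition. Put $\sh1:=(-1)[1]$. We use the following known facts.

\begin{enumerate}[(F1)]
\item The \emph{linear complexes}, those with $X^{-d}=\bigoplus_xX_{x,d}\otimes B_x(-d)$ for vector spaces $X_{x,d}$, form the heart $\cP$ of a bounded $t$-structure on $\cD$ \cite{EW,ARV}. We write $H^k$ for its cohomology functors. The simple objects are the $L_x\sh d$, where $L_x:=B_x$, and $[X:L_x\sh d]=\dim X_{x,d}$. We call $d$ the \emph{height}. The terms of height at most $d$ form a subobject.
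\item The complexes $M_s:=(B_s(-1)\to R)$, with $R$ in position $0$, are invertible and satisfy the braid relations \cite{Ro}. Conjugation by $M_s$ acts on the graded endomorphism ring $R$ of the unit as $s$. Let $M_w$ be their product along a reduced expression of $w$.
\item The object $M_w$ lies in $\cP$. It has simple top $L_w\sh{\ell(w)}$, simple socle $L_e$, and no other composition factor indexed by $e$. The space $\Hom(M_w,M_y)$ is spanned by an injection if $w\leq y$, and is zero otherwise \cite[Sections~7 and~8]{ARV}.
\item Let $t\in S$. If $x\notin\cC\cup\{e\}$, then no summand of $B_tB_x$ is indexed by $\cC\cup\{e\}$. If $x\in\cC\cup\{e\}$ and $tx>x$, then the summands of $B_tB_x$ indexed by $\cC\cup\{e\}$ are the $B_z$ with $z\in\cC\cap Sx$ and $tz<z$, each once. See \cite[Proposition~3.8]{Lu} and \cite[\S2.3]{KL}.
\end{enumerate}

In affine type $A$, these objects are graded lifts of the $\mathfrak g$-modules of the same name. Indeed, the finite length modules in our block are equivalent to Schubert-constructible perverse sheaves on the affine flag variety, with Verma modules corresponding to standard sheaves; see \cite{KT,BD,FG} and the account in \cite{SVV}. A graded version of this category is formed by linear complexes of Soergel \emph{modules} \cite{BGS,AR}. It contains $\cP$ as a full subcategory \cite[Section~9]{ARV}. This subcategory is closed under subobjects, since Soergel modules and bimodules have the same morphisms of degrees zero and one. Thus socles may be computed in $\cP$. For a general Coxeter group, we take (F2) as the definition of Verma modules.

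By the socle of $M_\infty/M_w$ we mean the union of the socles of the $M_y/M_w$. Submodules of $M_\infty$ are understood to have finite length.

Call $X\in\cP$ \emph{$t$-finite} if $tz<z$ for all its composition factors $L_z\sh d$. For every $X\in\cD$ there is a distinguished triangle
\begin{equation}\label{tri}
X\to M_tX\to B_tX\sh1\to X[1],
\end{equation}
and all $H^k(B_tX)$ are $t$-finite. If $tz<z$, then
\begin{equation}\label{desc}
B_tL_z\cong L_z(1)\oplus L_z(-1)\qquad\text{and}\qquad M_tL_z\cong L_z\sh2[-1].
\end{equation}
If $tz>z$, then $B_tL_z$ and $M_t^{\pm1}L_z$ lie in $\cP$. Hence $H^{-1}(M_tX)=0$ for $X\in\cP$, and \eqref{tri} shows that $H^{-1}(B_tX)\sh1$ is a $t$-finite subobject of $X$. Dually, $H^1(B_tX)\sh{-1}$ is a $t$-finite quotient of $X$. If $tw>w$, then $M_{tw}/M_w\cong B_tM_w\sh1$, and this object is $t$-finite. All these statements have right-handed versions.

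\subsection{Candidates for the socle}

The next statement is the analogue of \cite[Subsection~2.2]{KMM1}. For $t,s\in S$ with $tw>w$ and $ws>w$, put
\[
Q_{t,s}(w):=(M_{tw}\cap M_{ws})/M_w .
\]

\begin{proposition}\label{cand}
Let $w\in W$.
\begin{enumerate}[$($i$)$]
\item For $x\neq e$, we have $\Ext^1(L_x\sh d,M_w)\cong\Hom(L_x\sh d,M_\infty/M_w)$.
\item If $L_x\sh d\subset M_\infty/M_w$, then $x\in\cC$. If $t$ and $s$ are the left and right descents of $x$, then $tw>w$, $ws>w$, and this submodule lies in $Q_{t,s}(w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $L=L_x\sh d$ and let $tx<x$. By (F3), no shift of $L$ maps non-trivially to a Verma module. If $tz<z$, then \eqref{desc} gives
\[
\Ext^1(L,M_z)\cong\Hom(M_t^{-1}L,M_{tz}[1])\cong\Hom(L\sh{-2},M_{tz})=0.
\]
So the connecting map $\Hom(L,M_z/M_w)\to\Ext^1(L,M_w)$ is bijective whenever $z\geq w$ and $tz<z$. Such $z$ are cofinal in $W$, which proves (i). The longer of $w$ and $tw$ is one of them. Hence a submodule $L\subset M_\infty/M_w$ exists only if $tw>w$, and it then lies in $M_{tw}/M_w$. The same holds on the right.

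By (F3), no shift of $L_e$ occurs in $M_\infty/M_w$. It remains to show that $\Ext^1(L,M_w)=0$ for all $x\notin\cC\cup\{e\}$. We use induction on $\ell(w)$. For $w=e$, this holds because the Kazhdan--Lusztig coefficient $\mu(e,x)$ vanishes when $\ell(x)>1$. Let $r\in S$ and $rw<w$. The case $rx<x$ was treated above. If $rx>x$, then $M_r^{-1}L$ lies in $\cP$ and, by (F4), has no composition factor indexed by $\cC\cup\{e\}$. Thus $\Ext^1(L,M_w)\cong\Ext^1(M_r^{-1}L,M_{rw})=0$.
\end{proof}

\subsection{Combinatorial tools}

For the rest of Section~\ref{s2}, $W$ is the affine symmetric group. We abbreviate $B_t=B_{s_t}$ and $M_t=M_{s_t}$ for $t\in\Z$. Congruences are modulo $n$.

Let $\oP$ be the quotient of $\cP$ by the Serre subcategory generated by the $L_x\sh d$ with $x\notin\cC\cup\{e\}$. Let $\oD$ be the corresponding Verdier quotient of $\cD$. It has a bounded $t$-structure with heart $\oP$, for which the quotient functor is $t$-exact, see \cite[Section~2]{AGH}. By (F4), $\cD$ acts on $\oD$ from the left. In $\oD$ we have
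\begin{equation}\label{rule}
B_tL(i,j,d)\cong
\begin{cases}
L(i\pm1,j,d),&t\equiv i\pm1;\\
0,&t\not\equiv i-1,\,i,\,i+1.
\end{cases}
\end{equation}

\begin{lemma}\label{mult}
The composition factors of $M_w$ indexed by $\cC$ are the $L(i,j,d)$ with $(i,j,d)\in\bT$ and $d<h_w(i,j)$. Each occurs once.
\end{lemma}

\begin{proof}
Put $c_{i,j}(w)=\sum_d[M_w:L(i,j,d)]v^d$. We prove that
\[
(1-v^2)\,c_{i,j}(w)=v^{|i-j|+1}-v^{h_w(i,j)+1}.
\]
This is clear for $w=e$. Assume it for $w$, and let $s_tw>w$. If $i\not\equiv t$, neither side changes when $w$ is replaced by $s_tw$. If $i\equiv t$, then \eqref{tri}, \eqref{desc} and \eqref{rule} give
\[
c_{i,j}(s_tw)=v\,c_{i-1,j}(w)+v\,c_{i+1,j}(w)-v^2c_{i,j}(w)+\delta_{i,j}v .
\]
After multiplication by $1-v^2$, the terms not involving $h_w$ add up to $v^{|i-j|+1}$. Put $h=h_w(i,j)$, and recall that $w^{-1}(i)<w^{-1}(i+1)$. If $w^{-1}(i)\leq j<w^{-1}(i+1)$, then $h_w(i\pm1,j)=h+1$ and $h_{s_tw}(i,j)=h+2$. Otherwise $\{h_w(i\pm1,j)\}=\{h-1,h+1\}$ and $h_{s_tw}(i,j)=h$. In both cases the remaining terms add up to $-v^{h_{s_tw}(i,j)+1}$.
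\end{proof}

In particular, $w\leq y$ implies $h_w\leq h_y$. The proof describes how $h_w(i,j)$ changes under $w\mapsto s_iw$, and the case $w\mapsto ws_j$ is symmetric. Together with Proposition~\ref{cand}, this gives the following.

\begin{corollary}\label{upper}
Every simple submodule of $M_\infty/M_w$ is of the form $L(i,j,h_w(i,j)+1)$ with $(i,j)\in\Ess(w)$.
\end{corollary}

For $p=(i,j,d)\in\bT$ and $r\in\Z$, put
\[
p_r:=(i+rn,\ j,\ d+|r|(n-2)).
\]
This triple lies in $\bT$ exactly when $-b\leq r\leq a$.

\begin{lemma}\label{mp}
The set $\Ess(m_p)$ consists of the pairs $(i+rn,j)$ with $-b\leq r\leq a$. For these, $h_{m_p}(i+rn,j)=d-1+|r|(n-2)$. In particular, $\Ess^\circ(m_p)\subset\{(i,j)\}$.
\end{lemma}

\begin{proof}
Since $m_p$ decreases on $j+1,\dots,j+n$, every essential pair has the form $(i',j)$. We have
\[
m_p(\Z_{\leq j})=\big(\Z_{\leq i}\cup\{i+n,\dots,i+an\}\big)\setminus\{i+1-n,\dots,i+1-bn\},
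\]
where both progressions have step $n$. This set contains $i'$ but not $i'+1$ exactly when $i'=i+rn$ with $-b\leq r\leq a$. These $i'$ also satisfy $m_p(j)\leq i'<m_p(j+1)$. The values of $h_{m_p}$ are read off from the same formula.
\end{proof}

\subsection{Extensions around the Dynkin diagram}

This subsection proves the statement which has no counterpart for $\mathfrak{sl}_n$.

\begin{proposition}\label{key}
Let $p,p_r\in\bT$. If a submodule of $M_\infty$ has $L(p_r)$ as a composition factor, then it also has $L(p)$.
\end{proposition}

We will construct in $\oP$ a quotient of a Verma module with factors $L(p_0),\dots,L(p_a)$ and simple socle. For $t\in\Z$ and $b\geq0$, put
\[
\gamma_t:=M_{t+n-2}\cdots M_{t+2}M_{t+1},\qquad E_t:=B_{t-1}\gamma_t,
\]
\[
\eta_t^{(b)}:=(M_{t+b-1}M_{t+b})\cdots(M_{t+1}M_{t+2})(M_tM_{t+1}).
\]
Commuting distant factors gives $\gamma_{t-1}\gamma_t\cong\eta_t^{(n-2)}$. Both $M_tM_{t+1}B_t\sh1$ and $B_{t+1}M_tM_{t+1}\sh1$ are isomorphic to $M_{s_ts_{t+1}s_t}/M_{s_ts_{t+1}}$. Therefore
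\begin{equation}\label{slide}
\eta_t^{(b)}B_t\cong B_{t+b}\,\eta_t^{(b)} .
\end{equation}
Let $\oP_t\subset\oP$ be the Serre subcategory generated by all $L(i,j,d)$ with $i\equiv t$ and $j,d\in\Z$.

\begin{lemma}\label{functors}
Let $L=L(i,j,d)$ with $i\equiv t$. The following hold in $\oD$.
\begin{enumerate}[$($i$)$]
\item $\gamma_tL$ lies in $\oP$, with factors $L(i+r,j,d+r)$ for $0\leq r\leq n-2$.
\item $E_tL$ lies in $\oP$, with factors $L(i-1,j,d)$ and $L(i+n-1,j,d+n-2)$.
\item $\eta_t^{(b)}L\cong L(i+b,j,d+b)$.
\end{enumerate}
Hence $E_t\colon\oP_t\to\oP_{t-1}$ is exact, and $\eta_t^{(b)}\colon\oP_t\to\oP_{t+b}$ is an equivalence.
\end{lemma}

\begin{proof}
Apply $M_{t+1},\dots,M_{t+n-2}$ in turn. At step $r$, by \eqref{rule}, $B_{t+r}$ kills all factors obtained so far except $L(i+r-1,j,d+r-1)$. So \eqref{tri} adds the single factor $L(i+r,j,d+r)$. This proves (i), and (ii) follows from \eqref{rule}.

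For (iii), we may assume $b=1$. Put $\eta=M_tM_{t+1}$. By \eqref{desc} and \eqref{slide}, $\eta L$ is a summand of $B_{t+1}\eta L(1)$, so its cohomology lies in $\oP_{t+1}$. The cone of $M_{t+1}L\to\eta L$ has cohomology in $\oP_t$. The only factor of $M_{t+1}L\in\oP$ belonging to $\oP_{t+1}$ is $L(i+1,j,d+1)$. This proves (iii). The last assertion follows since $\eta_t^{(b)}$ is invertible.
\end{proof}

\begin{lemma}\label{JW}
There are objects $Y_k\in\cD$, with $Y_{-1}=0$ and $Y_0=B_1$, such that for all $k\geq0$
\[
B_{1-k}Y_k\cong Y_k(1)\oplus Y_k(-1),\qquad E_{1-k}Y_k\cong Y_{k+1}\oplus\gamma_{1-k}\gamma_{2-k}Y_{k-1}.
\]
\end{lemma}

\begin{proof}
Put $g_0=R$, $g_{k+1}=\gamma_{1-k}g_k$ and $G_k=g_k^{-1}B_{1-k}g_k$. By \eqref{slide} with $b=n-2$, we have $G_{k+2}\cong G_k$.

Conjugation by $\gamma_1$ is a monoidal autoequivalence of $\cD$. By (F2), the object $G_1=\gamma_1^{-1}B_0\gamma_1$ therefore carries the generators, and satisfies the relations, of the one-color Soergel calculus for the root
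\[
\alpha'=s_2\cdots s_{n-1}(\alpha_0)=\alpha_2+\dots+\alpha_{n-1}+\alpha_0 .
\]
The same holds for $G_0=B_1$ and $\alpha_1$. Both Cartan integers of the pair $\alpha_1,\alpha'$ equal $-2$.

By \cite[Section~5]{El}, the diagrammatic Soergel category of an infinite dihedral group is presented by one-color generators and relations only. So the one attached to $\alpha_1,\alpha'$ admits a monoidal functor to $\cD$ sending its generating objects to $G_0$ and $G_1$. Idempotents split in $\cD$, and all Jones--Wenzl projectors exist because we work in characteristic zero. The images $U_k$ of these projectors in $G_k\cdots G_1G_0$ satisfy
\[
U_0=G_0,\qquad G_kU_k\cong U_k(1)\oplus U_k(-1),\qquad G_{k+1}U_k\cong U_{k+1}\oplus U_{k-1},
\]
where $U_{-1}=0$. Take $Y_k=g_kU_k$.
\end{proof}

\begin{lemma}\label{Yk}
The image of $Y_k$ in $\oD$ lies in $\oP_{1-k}$. Its factors are $L(1-k+rn,\,1,\,r(n-2))$ for $0\leq r\leq k$. It has simple socle, given by $r=0$, and simple top, given by $r=k$.
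\end{lemma}

\begin{proof}
The first two claims follow by induction from Lemmas~\ref{functors} and~\ref{JW}. The factors have distinct heights. By (F1), the lowest lies in the socle and the highest in the top. It remains to prove that the socle and the top are simple. This is clear for $k=0$.

Let $k=1$. The triangle \eqref{tri} and its right-handed version give maps
\[
M_{x_{n,1}}=M_0\gamma_1M_1\longrightarrow M_0\gamma_1B_1\sh1\longrightarrow B_0\gamma_1B_1\sh2=Y_1\sh2 .
\]
Their cones $M_0\gamma_1[1]$ and $\gamma_1B_1\sh1[1]$ lie in $\oP[1]$. So the composite is surjective in $\oP$. The top of $M_{x_{n,1}}$ is simple and non-zero in $\oP$, so $M_{x_{n,1}}$ has simple top in $\oP$ as well. Thus $Y_1$, which has length two, is uniserial.

Now assume the claim for some $k\geq1$, and put $t=1-k$. As $L$ runs through the simple objects of $\oP_{t+1}$, the object $L'=\gamma_t\gamma_{t+1}L$ runs through those of $\oP_{t-1}$. The functors $B_{t-1}$ and $B_t$ are self-adjoint, so
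\begin{align*}
\Hom_{\oD}(L',E_tY_k)
&\cong\Hom_{\oD}\big(L'(1)\oplus L'(-1),\gamma_tY_k\big)\\
&\cong\Hom_{\oD}\big(\gamma_{t+1}L,\,Y_k(-1)\oplus Y_k(1)\big)\\
&\cong\Hom_{\oD}(\gamma_{t+1}L,B_tY_k)\cong\Hom_{\oD}(E_{t+1}L,Y_k).
\end{align*}
Since $Y_k$ has simple socle, the last space has dimension at most $[E_{t+1}L:\soc Y_k]$. By Lemma~\ref{functors}(ii), the sum of these multiplicities over all $L$ is two. So the socle of $E_tY_k$ has length at most two. Both summands of $E_tY_k$ in Lemma~\ref{JW} are non-zero, and hence $Y_{k+1}$ has simple socle. Exchanging the two arguments of every $\Hom$ proves that it has simple top.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
The diagram automorphisms $s_i\mapsto s_{i+1}$ and $s_i\mapsto s_{-i}$ induce autoequivalences of $\cD$. So we may assume $j=1$ and $0\leq r\leq a$. Then $p=(1+b-a,\,1,\,a+b+1)$. By Lemmas~\ref{functors} and~\ref{Yk}, the object
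\[
Z:=\eta_{1-a}^{(b)}Y_a\sh{a+1}\in\oP
\]
has factors $L(p_0),\dots,L(p_a)$, socle $L(p)$ and top $L(p_a)$. We show that it is a quotient of a Verma module.

For $c\geq0$, let $\cE_c\subset\oD$ be the triangulated subcategory of objects whose cohomology has only factors $L_e\sh{d'}$ and $L(i',j',d')$ with $i'-j'<c$. By \eqref{tri}--\eqref{rule}, $M_t$ can raise the index $i'$ only by one, and only if $i'\equiv t-1$. From $L_e$ it creates only a factor with $i'=j'\equiv t$. Since $t+1\not\equiv t-1$, we get
\begin{equation}\label{raise}
M_t\cE_c\subset\cE_{c+1}\qquad\text{and}\qquad M_tM_{t+1}\cE_c\subset\cE_{c+1}.
\end{equation}
Put $u_k=x_{k(n-1)+1,1}$, so that $M_{u_{k+1}}=M_{-k}\gamma_{1-k}M_{u_k}$. We construct maps $M_{u_k}\to Y_k\sh{k+1}$ with cone in $\cE_{k(n-1)}$. For $k=0$, take $M_1\to B_1\sh1$. Given the map for $k$, take the composite
\[
M_{u_{k+1}}\to M_{-k}\gamma_{1-k}Y_k\sh{k+1}\to E_{1-k}Y_k\sh{k+2}\to Y_{k+1}\sh{k+2}.
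\]
The first cone lies in $\cE_{(k+1)(n-1)}$ by \eqref{raise}. The other two are shifts of $\gamma_{1-k}Y_k$ and $\gamma_{1-k}\gamma_{2-k}Y_{k-1}$. They lie there by Lemmas~\ref{functors} and~\ref{Yk}.

Put $c=a(n-1)$, so that $c+1\equiv1-a$. We claim that the word
\[
z=(s_{c+b}s_{c+b+1})\cdots(s_{c+1}s_{c+2})\;s_{c+1}\cdots s_2s_1
\]
is reduced. Read it from the right as a periodic wiring diagram, and label each strand by the residue in $\{1,\dots,n\}$ of its starting point. First the strand labelled $1$ moves right past strands labelled $2,\dots,n,2,\dots,n,\dots$, ending with one labelled $2$. Then these two strands move right together. At each crossing the smaller label moves right, so no two strands cross twice. This proves the claim.

Applying $\eta_{1-a}^{(b)}$ to the map for $k=a$ now gives a map $M_z\to Z$. Its cone lies in $\cE_{c+b}$ by \eqref{raise}, and so does its cokernel. The top $L(p_a)$ of $Z$ has $i'-j'=c+b$. Hence the cokernel is zero.

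Finally, let $N\subset M_\infty$ have the factor $L(p_r)$. This factor has multiplicity one in $M_\infty$. So it occurs in $N\cap M_z$ but not in the kernel of $M_z\to Z$. The image of $N\cap M_z$ in $Z$ is therefore non-zero, and it contains $\soc Z=L(p)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}\eqref{t1}, \eqref{t2} and \eqref{t3}}

By Corollary~\ref{upper} and Lemma~\ref{mp}, every simple submodule of $M_\infty/M_{m_p}$ is some $L(p_r)$. By Lemmas~\ref{mult} and~\ref{mp}, $L(p)$ is not a factor of $M_{m_p}$. If $r\neq0$, the preimage of $L(p_r)$ in $M_\infty$ contradicts Proposition~\ref{key}. The socle is non-zero, so it is $L(p)$. With Lemma~\ref{mult}, this proves \eqref{t2}.

It follows that, for every submodule $N\subset M_\infty$,
\begin{equation}\label{max}
[N:L(p)]=0\iff N\subset M_{m_p}.
\end{equation}
Applied to Verma modules, this gives \eqref{t3}.

Suppose that $M_\infty/M_w$ has simple socle. By Corollary~\ref{upper}, the socle is some $L(p)$. Then $w\leq m_p$ by \eqref{t3}. The submodule $M_{m_p}/M_w$ does not contain the socle, so it is zero. Hence $w=m_p$, which proves \eqref{t1}.

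\subsection{Proof of Theorem~\ref{thm1}\eqref{t4}}

The socle of $M_y/M_w$ is its intersection with the socle of $M_\infty/M_w$. By Lemma~\ref{mult} and \eqref{t3}, it suffices to treat $y=\infty$. Let $q\in\bT$ satisfy $w\leq m_q$.

Suppose that $w\leq m_p<m_q$. If $N/M_w\cong L(q)$, then $[N:L(p)]=0$, so $N\subset M_{m_p}\subset M_{m_q}$. This contradicts \eqref{max} for $q$. So $L(q)$ is not in the socle.

Conversely, suppose that $L(q)$ is not in the socle. By multiplicity one, there is a smallest submodule $N\supset M_w$ having the factor $L(q)$. Choose $L(p)\subset N/M_w$. Then $p\neq q$ and $w\leq m_p$. Since $N\not\subset M_{m_p}$, minimality of $N$ gives $[M_{m_p}:L(q)]=0$. Hence $m_p<m_q$. This proves the first assertion.

To prove \eqref{formula}, let $(i,j)\in\Ess(w)$ and $q=(i,j,h_w(i,j)+1)$. By Corollary~\ref{upper}, no other triples need be considered. Since $(i,j)$ is a local minimum, $h_w(i\pm n,j)\geq h_w(i,j)-n+2$.

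If $(i,j)\notin\Ess^\circ(w)$, equality holds for one sign. For that sign, put $p=(i\pm n,\,j,\,h_w(i\pm n,j)+1)\in\bT$. Then $q=p_{\mp1}$ and $[M_w:L(p)]=0$. By Proposition~\ref{key}, $L(q)$ is not in the socle.

If $(i,j)\in\Ess^\circ(w)$, let $w\leq m_p\leq m_q$. Then $h_w\leq h_{m_p}\leq h_{m_q}$, and the three functions agree at $(i,j)$. Once the value at $(i,j)$ is fixed, the conditions defining $\Ess^\circ$ are lower bounds on the values at $(i\pm1,j)$, $(i,j\pm1)$ and $(i\pm n,j)$. Hence $(i,j)\in\Ess^\circ(m_p)$, and Lemma~\ref{mp} gives $p=q$. So $m_q$ is minimal and $L(q)$ is in the socle.

\subsection{Proof of Corollary~\ref{cor2}}

The proof of Proposition~\ref{cand}(i) uses tensor products on one side only. It therefore applies to complexes of Soergel modules, that is, to the graded version of the block. Now sum over all shifts and apply \eqref{formula}.

\section{Arbitrary Coxeter groups}\label{s3}

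Let $(W,S)$ be any irreducible Coxeter system of finite rank. For $x,z\in\cC\cup\{e\}$, write $z\sim x$ if $z\in Sx$. This makes $\cC\cup\{e\}$ a tree $\Gamma$ with root $e$, in which adjacent vertices have no common left descent. Put
\[
f_x(u,w):=\sum_d[M_u\cap M_w:L_x\sh d]\,v^d .
\]
Then $f_x(u,w)=f_x(w,u)$ and $f_e=1$.

\begin{theorem}\label{thm3}
Let $x\in\cC$ have left descent $t$. Then $f_x(e,w)=0$, and $f_x(ru,w)=f_x(u,w)$ for all $r\in S\setminus\{t\}$. If $tu>u$ and $tw>w$, then
\[
f_x(tu,tw)=\max\Big\{f_x(tu,w)+f_x(u,tw)-f_x(u,w),\ \ v\sum_{z\sim x}f_z(u,w)-v^2f_x(u,w)\Big\},
\]
where the maximum is taken coefficientwise.
\end{theorem}

These rules determine all $f_x(u,w)$ by induction on $\ell(u)+\ell(w)$. The recurrence has the shape of a tropicalized determinantal identity of Fomin and Zelevinsky \cite{FZ}. The proof uses the preprojective algebra of $\Gamma$, whose appearance is suggested by the zigzag algebras attached to the small cell in \cite{KM}. The rigidity argument in Step~3 is modelled on \cite{GLS2}.

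We recall three facts about finite dimensional modules over a preprojective algebra, see \cite[Lemma~1]{CB} and \cite{GLS1}. They apply here because only finitely many vertices are involved at a time.
\begin{itemize}
\item There is a functorial isomorphism $\Ext^1(X,Y)\cong\Ext^1(Y,X)^*$.
\item If $X$ has only scalar endomorphisms and its dimension vector is a real root, then $X$ is \emph{rigid}, that is, $\Ext^1(X,X)=0$.
\item For the simple module $S_x$ at a vertex $x$, the space $\Ext^1(S_x,X)$ is the middle cohomology of $X_x\to\bigoplus_{z\sim x}X_z\to X_x$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The first two rules hold because $M_e=L_e$ and because $M_{ru}/M_u$ is $r$-finite when $ru>u$.

\emph{Step 1: a functor to preprojective modules.} For $z\sim x$, the space $\Hom(B_x,B_z(1))$ is one-dimensional, since $\mu(x,z)=1$. Fix a basis vector in each of these spaces. For a linear complex $X$, the components of the differential then make the spaces $X_x=\bigoplus_dX_{x,d}$ a representation of the double quiver of $\Gamma$. This construction is an exact functor, and arrows lower the height by one.

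Let $x\in\cC$ have left descent $t$. Take the multiplicity spaces of the shifts of $B_x$ in the complex $B_tX$, working modulo the radical of the category of Soergel bimodules. By (F4) and \eqref{desc}, we obtain a complex
\begin{equation}\label{three}
X_x\xrightarrow{\ \alpha\ }\widetilde X_x:=\bigoplus_{z\sim x}X_z\xrightarrow{\ \beta\ }X_x .
\end{equation}
Its cohomology gives the multiplicities of the shifts of $L_x$ in $H^{-1}$, $H^0$ and $H^1$ of $B_tX$. The components of $\alpha$ and $\beta$ are the arrows, multiplied by scalars independent of $X$.

These scalars are non-zero. Indeed, for $z\sim x$, the non-split complex $X=(B_x(-1)\to B_z)$ has no non-zero $t$-finite subobject. So $H^{-1}(B_tX)=0$, and $\alpha$ is injective. The argument for $\beta$ is dual. As $\Gamma$ is a tree, we can rescale the arrows, moving outward from $e$, so that the relations $\beta\alpha=0$ become the preprojective relations.

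Let $V^w$ be the representation attached to $M_w$. The arrows leaving $e$ act on it by zero, so the relation at $e$ holds too. Thus $V^w$ is a nilpotent module over the preprojective algebra.

\emph{Step 2: the modules $V^w$.} By (F3), $\alpha$ is injective on every $V^w$, at every $x\in\cC$. Let $tw>w$. Then $V^{tw}$ and $V^w$ differ only at vertices $x$ with left descent $t$. At such a vertex, the sequence
\begin{equation}\label{ses}
0\to V^{tw}_x\xrightarrow{\ \alpha\ }\widetilde V^w_x\xrightarrow{\ \beta\ }V^w_x\to0
\end{equation}
is exact. To see this, recall that $B_tM_w\sh1\cong M_{tw}/M_w$ lies in $\cP$. By \eqref{three}, $\beta$ is onto, and $\dim V_x^{tw}-\dim V^w_x=\dim\widetilde V^w_x-2\dim V^w_x$. Exactness follows by counting dimensions.

By \eqref{ses}, the dimension vector of $V^w$ is obtained from that of $S_e$ by simple reflections of $\Gamma$. The socle of $V^w$ is $S_e$, which occurs in it once, so all endomorphisms are scalar. Hence $V^w$ is rigid. Moreover, \eqref{ses} shows that, in any larger $V^y$,
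\begin{equation}\label{pre}
\alpha^{-1}(\widetilde V^w_x)=V^{tw}_x .
\end{equation}

\emph{Step 3: all $Y(u,w):=V^u/(V^u\cap V^w)$ are rigid.} Let $Y$ be rigid, and let $\overline Y=Y/K$ satisfy $\Hom(K,\overline Y)=0$. Then $\Ext^1(\overline Y,\overline Y)\to\Ext^1(Y,\overline Y)$ is injective. Its dual $\Ext^1(\overline Y,Y)\to\Ext^1(\overline Y,\overline Y)$ is surjective. The composite of these two maps factors through $\Ext^1(Y,Y)=0$. So $\overline Y$ is rigid.

This applies to $Y(u,e)=V^u/S_e$. It also applies to the surjection $Y(u,w)\to Y(u,tw)$ for $tw>w$. Its kernel is a sum of modules $S_x$ with $tx<x$, and by \eqref{pre} its target has no such submodule. The claim follows by induction on $\ell(w)$.

\emph{Step 4: the recurrence.} Write $A\subset A'$ for $V^u_x\subset V^{tu}_x$, and $D\subset D'$ for $V^w_x\subset V^{tw}_x$. We have an inclusion and, by \eqref{ses}, an exact sequence
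\[
(A'\cap D)+(A\cap D')\subset A'\cap D',\qquad
0\to A'\cap D'\xrightarrow{\alpha}\widetilde V^u_x\cap\widetilde V^w_x\xrightarrow{\beta}A\cap D .
\]
They show that both entries of the maximum are coefficientwise lower bounds for $f_x(tu,tw)$. It suffices to prove that the inclusion is an equality or that the last map is onto. Put $Y=Y(tu,w)$, so that $Y_x=A'/(A'\cap D)$.

Suppose that $S_x$ is not a direct summand of $Y$. Then $\ker\alpha\subset\operatorname{im}\beta$ in $Y_x$. By \eqref{ses} and \eqref{pre}, this says that $A'\cap D'\subset A+(A'\cap D)$. Intersecting with $D'$ shows that the inclusion above is an equality.

Suppose that $S_x$ is a direct summand of $Y$. Then $\Ext^1(S_x,Y)=0$ by Step~3. Given $\xi\in A\cap D$, choose $\zeta\in\widetilde V^u_x$ with $\beta\zeta=\xi$. The class of $\zeta$ in $\widetilde Y_x$ is killed by $\beta$, so it lies in the image of $\alpha$. Thus $\zeta-\alpha\xi'\in\widetilde V^u_x\cap\widetilde V^w_x$ for some $\xi'\in A'$, and $\beta$ sends this element to $\xi$.
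\end{proof}

\begin{corollary}\label{bound}
Let $tw>w$ and $ws>w$. For $x\in\cC$ with left descent $t$ and right descent $s$, put $g_x:=f_x(tw,ws)-f_x(w,w)$.
\begin{enumerate}[$($i$)$]
\item The graded multiplicity of $L_x$ in $\soc(M_\infty/M_w)$ is coefficientwise at most $g_x$. Equality holds in the lowest degree in which one of these $g_x$ is non-zero.
\item If the Coxeter graph is a simply laced tree, then a shift of $L_x$ occurs in $\soc(M_\infty/M_w)$ if and only if $g_x\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The polynomial $g_x$ is the graded multiplicity of $L_x$ in $Q_{t,s}(w)$, so the bound follows from Proposition~\ref{cand}. The part of $Q_{t,s}(w)$ of lowest height lies in the socle. It is therefore indexed by $\cC$, and its indices have descents $t$ and $s$. This proves (i). In case (ii), the descents $t$ and $s$ determine $x$.
\end{proof}

\section{Comparison with the finite case}\label{s4}

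We return to the affine symmetric group.

\subsection{Finite permutations}\label{s4.1}

Let $w_0$ be the longest element of $S_n=\langle s_1,\dots,s_{n-1}\rangle$. The objects $M_w\subset M_{w_0}$, for $w\in S_n$, correspond to the Verma modules $\Delta_{ww_0}\subset\Delta_e$ of \cite{KMM1}. For $y=w_0$, only pairs with $1\leq i,j\leq n-1$ can contribute to \eqref{formula}.

Every essential pair $(i,j)$ of this form does contribute. First, $s_iw\leq w_0$, so $h_{w_0}(i,j)>h_w(i,j)$. Second, the pair is reduced. Otherwise $h_w$ would decrease at every step but the first from $(i,j)$ to $(i+n,j)$ or to $(i-n,j)$. This would force $w^{-1}(i+n)\leq j$ or $w^{-1}(i-n+1)>j$, both impossible for $w\in S_n$. So \eqref{formula} becomes the essential set formula of \cite[Subsection~4.3]{KMM1}.

\subsection{Essential sets and bigrassmannian elements}

By Lemma~\ref{mp}, the element $m_p$ with $p=(i,j,d)$ has $d$ essential pairs, although $M_\infty/M_{m_p}$ has simple socle. For example, let $n=3$ and $w=[-2,6,2]$. Then $\Ess(w)=\{(0,1),(3,1)\}$, and the socle is $L_{s_0s_1}\sh2$.

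Having one left and one right ascent is the analogue of being bigrassmannian. It does not imply that the socle is simple. For $n=4$, the element $w=[6,5,0,-1]$ has this property, while
\[
\soc(M_\infty/M_w)\cong L_{x_{-2,0}}\sh3\oplus L_{x_{2,0}}\sh3 .
\]

\subsection{Intersections of Verma modules}

\begin{corollary}
For every $w\in W$, we have the irredundant decomposition
\[
M_w=\bigcap_{(i,j)\in\Ess^\circ(w)}M_{m_{(i,j,h_w(i,j)+1)}} .
\]
\end{corollary}

\begin{proof}
By \eqref{formula} and \eqref{max}, each term contains $M_w$ and misses exactly one simple summand of $\soc(M_\infty/M_w)$. Each summand is missed by exactly one term.
\end{proof}

In our conventions, \cite{KMM2} shows for $\mathfrak{sl}_n$ that Bruhat meets correspond to intersections of Verma modules. It also conjectures, for finite Weyl groups, that each Verma module is an intersection of Verma modules indexed by meet-irreducible elements. Both statements fail for $\widehat{\mathfrak{sl}}_3$.

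To see this, take $p=(0,0,3)$, so that $p_{\pm1}=(\pm3,0,4)$ and
\[
m_p=[6,2,-2],\qquad m_{p_1}=[6,5,-5],\qquad m_{p_{-1}}=[9,-1,-2].
\]
We have $m_p<m_{p_{\pm1}}$ by Lemmas~\ref{mult} and~\ref{mp} and \eqref{max}. If $u\leq m_{p_{\pm1}}$, then $h_u(\pm3,0)=3$, that is, $\Z_{\leq-3}\subset u(\Z_{\leq0})\subset\Z_{\leq3}$. The middle set contains exactly three of the numbers $-2,\dots,3$ and is closed under subtracting $3$. So it has at most one positive element. Hence $h_u(0,0)\leq2$ and $u\leq m_p$.

Thus $m_p$ is the meet of $m_{p_1}$ and $m_{p_{-1}}$. However, $M_{m_p}$ is not an intersection of larger submodules, because $M_\infty/M_{m_p}$ has simple socle.

\section{Further remarks}

Outside affine type $A$, we have not determined the multiplicities in the socle. The bound of Corollary~\ref{bound} is not sharp in general: in affine type $A$ it counts the whole essential set. An exact answer in other infinite types requires an analogue of Proposition~\ref{key}. Singular blocks, and blocks of positive or critical level, are not treated here.

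\end{document}
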